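\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fa}{\mathcal{F}}
\newcommand{\Ua}{\mathcal{U}}
\newcommand{\Va}{\mathcal{V}}
\newcommand{\Za}{\mathcal{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\oT}{\overline{\mathbb{T}}}
\newcommand{\oZ}{\overline{Z}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\intg}{\mathbb{Z}}
\newcommand{\bool}{\mathbb{B}}
\newcommand{\catc}{\mathbf{C}}
\newcommand{\Bord}{\mathbf{Bord}}
\newcommand{\Proj}{\mathbf{Proj}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\fun}{\operatorname{Fun}}
\newcommand{\din}{\partial^{\mathrm{in}}}
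\newcommand{\dout}{\partial^{\mathrm{out}}}

\begin{document}

\title{Positive Topological Field Theories as Functors on Bordism Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banagl showed that a system of fields and an action with values in a monoidal
category determine a positive topological field theory, a structure weaker than
Atiyah's. We prove that the same data, with no further hypothesis, determine a
symmetric monoidal functor on the bordism category over a single commutative
semiring. This functor has the same partition function, separates the same
bordisms, and carries definite pairings. The main step replaces an arbitrary
category-valued action by one with values in a commutative monoid. In every
dimension we then exhibit a real-valued action whose functor is faithful on
topological, piecewise linear and smooth bordisms. Finally, we disprove the
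converse of the main theorem: there are functorial theories, even definite ones
of finite rank, that are not obtained by quantizing a system of fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We show that the positive topological field theories (TFTs) of M.~Banagl
\cite{banagl} can always be turned into symmetric monoidal functors on the
bordism category without losing information, and that one of the resulting
functors tells all bordisms apart.

Banagl starts from a system $\Fa$ of fields on $(n+1)$-dimensional bordisms, an
action $\TT$ with values in a strict monoidal category $\catc$, and a semiring
$S$ that is complete in the sense of Eilenberg \cite{eilenberg}. Completeness
allows him to sum over all fields on a bordism $W$. His main result is that the
state sums $Z_W$ are topologically invariant, are multiplicative on disjoint
unions, and obey a gluing formula. The outcome is weaker than a theory in the
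sense of Atiyah \cite{atiyah}. It involves two noncommutative semirings, one for
gluing and one for disjoint unions. The cylinder acts as a projection and not as
the identity, there is no formula for the value on $M\times S^1$, and there is no
analog of a unitary structure. Passing to the image of the projection is
considered in \cite[Remark 9.6]{banagl} and rejected, since its compatibility with
tensor products is established there only for \emph{cylindrically firm} actions.

Our main result removes these restrictions. Every triple $(\Fa,\TT,S)$
determines a commutative monoid $A$, a commutative complete semiring $K$ of
functions on $A$, and a theory $\Za$ with the following properties.

\begin{enumerate}
\item \emph{Commutativity}: $\Za$ is the quantization of an $A$-valued action on
the same fields. In particular, one multiplication governs both gluing and
disjoint union.
\item \emph{Functoriality}: $\Za$ is a symmetric monoidal functor from the
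topological bordism category to dualizable $K$-semimodules. Thus
$\Za(M\times[0,1])$ is the identity and
$\Za(M\sqcup N)\cong\Za(M)\otimes\Za(N)$.
\item \emph{Equivalence}: $\Za(W)=Z_W$ for closed $W$. For any two bordisms
$W,W'$ from $M$ to $N$, one has $\Za(W)=\Za(W')$ if and only if $Z_W=Z_{W'}$.
\item \emph{Traces}: Identifying the two ends of a bordism from $M$ to $M$
computes its trace. In particular, $\Za(M\times S^1)=\dim\Za(M)$.
\item \emph{Definiteness}: The cylinder defines a perfect symmetric pairing on
$\Za(M)$, and $\langle z,z\rangle=0$ only for $z=0$.
\end{enumerate}

Dualizability takes the place of Atiyah's axiom of finite generation, which cannot
hold in this generality (compare \cite[Example 6.9]{banagl}). Passing to the image
of the cylinder is a standard device, used for instance by Turaev and Viro
\cite{turaevviro}. The new point is (1): category-valued actions are no more
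powerful than actions in commutative monoids. Since the latter are cylindrically
firm, that hypothesis can always be arranged. The argument is related in spirit to
the Eckmann--Hilton argument, to cutting and pasting of manifolds \cite{kkno}, and
to the commutative monoidal categories of Petri net theory \cite{petri}. The
relation defining $A$ is modeled on the sliding axiom for traces \cite{jsv}.

Our second result determines how much such theories can detect. In
\cite{banaglfold}, Banagl used fold maps to build a smooth theory whose aggregate
invariant separates exotic spheres of dimension at least $5$ from the standard
sphere. Wrazidlo \cite{wrazidlo} studied this invariant further, in particular on
Kervaire spheres. Over fields, faithful theories are known in dimensions $1$ and
$2$ \cite{faithfulone,faithfultwo}, but there are obstructions in higher
dimensions. Semisimple theories miss exotic smooth structures in dimension $4$
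\cite{reutter}, ordinary theories can miss the homotopy type \cite{novey}, and no
theory with values in modules over a ring detects the Milnor sphere \cite{grw}.
Gripaios and Randal-Williams ask in \cite{grw} what kind of target category might
do better. We show that dualizable semimodules over the semiring of subsets of
$\real$ suffice for all bordisms at once. In every dimension, and in each of the
topological, piecewise linear and smooth categories, there is a real-valued action
whose functor is faithful. This is a statement about detection and does not
provide a method of computation.

It is then natural to hope for the converse of the main result, namely that every
functorial theory comes from fields and an action, after a change of coefficients.
We show that this fails in every dimension. In dimension $2$ it fails even for
theories of finite rank with definite pairings. That example is a Frobenius object
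in the category of relations (see \cite{mehtazhang} for this notion) made from a
Monk algebra, and the obstruction is the Ramsey argument by which such algebras
are shown to be nonrepresentable; see \cite{maddux}. We do not obtain an intrinsic
characterization of the theories that do come from fields.

Sections \ref{sec.semirings} and \ref{sec.fields} fix the algebraic and geometric
framework. Property (1) is Theorem \ref{thm.commutative}, and properties (2) and
(3) are Theorem \ref{thm.main}. Section \ref{sec.cylinder} proves (4) and (5). The
faithful theory is constructed in Section \ref{sec.faithful}, and the
counterexamples to the converse in Section \ref{sec.examples}.

On notation: $I$ is the unit object of $\catc$, vectors are rows, and matrices act
from the right. Numbered references to \cite{banagl} follow its first arXiv version.

\section{Semirings, Matrices, and Semimodules}
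\label{sec.semirings}

A semiring is \emph{complete} if its addition is extended to families indexed by
arbitrary sets, so that sums can be regrouped along any partition and both
distributive laws hold for them. We assume $0\neq1$. In a complete semiring a sum
vanishes only if all of its terms vanish \cite[Section 2]{banagl}. The basic
example is the Boolean semiring $\bool=\{0,1\}$, with $1+1=1$.

For a complete semiring $S$, let $S_0\subset S$ consist of the elements
$\sum_{j\in J}1$, where $J$ is any set. Taking disjoint unions and products of
index sets shows that $S_0$ is a complete subsemiring, that it is commutative, and
that it has no zero divisors. If $A$ is a commutative monoid, then the set
\[ K=\fun_{S_0}(A) \]
of all functions $A\to S_0$, with pointwise sums and the product
$(kl)(a)=\sum_{bc=a}k(b)l(c)$, is a commutative complete semiring without zero
divisors. The characteristic functions $\chi_a$ satisfy $\chi_a\chi_b=\chi_{ab}$.
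For $S=\bool$, the semiring $K$ is the power set of $A$.

Let $K$ be any commutative complete semiring. Matrices over $K$ indexed by
arbitrary sets can be multiplied, and this product is associative. The category
$\Proj(K)$ has as objects the pairs $(J,e)$, where $J$ is a set and $e$ an
idempotent $J\times J$ matrix. We think of $(J,e)$ as the semimodule
$\{z\in K^J\mid ze=z\}$. A morphism $(J,e)\to(J',e')$ is a matrix $u$ with
$u=eue'$, and the identity of $(J,e)$ is $e$. The Kronecker product
\[ (J,e)\otimes(J',e')=(J\times J',e\otimes e') \]
makes $\Proj(K)$ symmetric monoidal. Every $(J,e)$ has the dual $(J,e^T)$, with
evaluation and coevaluation given by the entries of $e$. Consequently the
categorical trace of an endomorphism $u$ is $\sum_j u(j,j)$. A homomorphism
$\lambda:K\to L$ of commutative complete semirings is required to preserve all
sums. Applied to entries, it gives a symmetric monoidal functor
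$\lambda_*:\Proj(K)\to\Proj(L)$.

\section{Fields and Actions}
\label{sec.fields}

We recall the framework of \cite[Section 5]{banagl}. Until Section
\ref{sec.faithful}, manifolds are topological and unoriented. Submanifolds are
locally flat, and we use the existence of collars \cite{brown}. A \emph{bordism} is
a compact $(n+1)$-manifold $W$ with a decomposition
$\partial W=\din W\sqcup\dout W$ into incoming and outgoing components.
Homeomorphisms of bordisms preserve this decomposition, but need not fix the
boundary. A \emph{subbordism} of $W$ is a bordism embedded in $W$, each of whose
boundary components either lies in the interior of $W$ or is a boundary component
of $W$ of the same type. Thus its boundary components in the interior of $W$ may be
given either type.

\begin{defn}
A \emph{system of fields} $\Fa$ consists of sets $\Fa(W)$ for bordisms and $\Fa(M)$
for closed $n$-manifolds, with $\Fa(\varnothing)$ a point, subject to the following.

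(FRES) There are mutually compatible restriction maps from a bordism to its
subbordisms and to its closed hypersurfaces, and from a closed $n$-manifold to any
union of its components.

(FHOMEO) Homeomorphisms act contravariantly, compatibly with restriction.

(FDISJ) In both dimensions, restriction identifies the fields on a disjoint union
with pairs of fields on the two parts.

(FGLUE) If $\dout W'=N=\din W''$, then restriction gives a bijection
$\Fa(W'\cup_N W'')\cong\Fa(W')\times_{\Fa(N)}\Fa(W'')$.
\end{defn}

\begin{defn}
Let $\catc$ be a small strict monoidal category. A \emph{$\catc$-valued action} on
$\Fa$ consists of maps $\TT_W:\Fa(W)\to\Mor\catc$, where $\TT_\varnothing$ has value
$1_I$, subject to the following.

(TDISJ) $\TT_{W\sqcup W'}(F)=\TT_W(F|_W)\otimes\TT_{W'}(F|_{W'})$.

(TGLUE) $\TT_{W'\cup_NW''}(F)=\TT_{W''}(F|_{W''})\circ\TT_{W'}(F|_{W'})$.

(THOMEO) $\TT_W(\phi^*F)=\TT_{W'}(F)$ for each homeomorphism of bordisms
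$\phi:W\to W'$.
\end{defn}

These are the action exponentials of \cite{banagl}. A commutative monoid is
regarded as a category with one object, in which both $\circ$ and $\otimes$ are the
monoid product. When a field $F$ on $W$ is fixed, we write $\TT(W_0)$ for the action
of its restriction to a subbordism $W_0$.

Let $\Bord$ be the symmetric monoidal category of closed $n$-manifolds and
bordisms. A morphism $M\to N$ is a bordism $W$ together with identifications
$M\cong\din W$ and $N\cong\dout W$, up to homeomorphisms respecting them. For
$f\in\Fa(M)$ and $g\in\Fa(N)$, let $\Fa(W,f,g)$ be the set of fields with these
boundary values. Banagl's state sum is
\[ Z_W(f,g)=\sum_{F\in\Fa(W,f,g)}\chi_{\TT_W(F)}\ \in\ \fun_S(\Mor\catc). \]
By \cite[Theorems 6.4, 6.8, 6.10]{banagl}, it depends only on the morphism
represented by $W$, and
\begin{align}
Z_{W'\cup_NW''}(f,h)&=\sum_{g\in\Fa(N)}Z_{W'}(f,g)\cdot Z_{W''}(g,h),
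\label{equ.glue}\\
Z_{W\sqcup W'}\big((f,f'),(g,g')\big)&=Z_W(f,g)\times Z_{W'}(f',g').
\label{equ.disj}
\end{align}
Here $\cdot$ and $\times$ denote convolution along $\circ$ and $\otimes$,
respectively. Note that all values of the function $Z_W(f,g)$ lie in $S_0$.

\section{The Commutative Monoid Associated to an Action}
\label{sec.monoid}

Fix $\Fa$ and a $\catc$-valued action $\TT$. The category $\catc$ need not be
symmetric, but the values of the action commute.

\begin{lemma}\label{lem.commute}
If $s$ and $t$ are values of $\TT$, then $s\otimes t=t\otimes s$.
\end{lemma}
\begin{proof}
Write $s=\TT_W(F)$ and $t=\TT_{W'}(F')$. By (FDISJ), $F$ and $F'$ define a field on
$W\sqcup W'$. Apply (THOMEO) to the homeomorphism $W'\sqcup W\to W\sqcup W'$, and
then apply (TDISJ) on both sides.
\end{proof}

Let $F$ be a field on $W$ and $N$ a component of $\dout W$. Regard a closed collar
$C$ of $N$ as a subbordism from its inner end to $N$. The \emph{label} of $N$ is the
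codomain of $\TT(C)$. By (TGLUE), it is unchanged if $C$ is replaced by a smaller
collar. Since any two collars contain a third, the label is well defined.
Dually, the label of an incoming component is the domain of the action on a collar.
Suppose that two subbordisms meet along an interior component $N$, outgoing for one
and incoming for the other. Then the two labels of $N$ agree, by (TGLUE) applied to
the union of the two collars.

Let $\Gamma$ be the free commutative monoid on the set $\Ob\catc$, written
additively. The label of a union of boundary components is the sum of their labels
in $\Gamma$. If the objects occurring in $\alpha\in\Gamma$ commute under $\otimes$,
let $X_\alpha$ be their tensor product and $1_\alpha$ its identity morphism. In
particular $X_0=I$. By Lemma \ref{lem.commute}, any two outgoing labels commute, and
so do any two incoming labels. Splitting off collars shows that $\TT(W)$ is a
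morphism $X_\beta\to X_\alpha$, where $\beta$ and $\alpha$ are the labels of
$\din W$ and $\dout W$.

Axiom (TGLUE) concerns gluing along an entire outgoing boundary. We need it for
part of a boundary as well.

\begin{lemma}\label{lem.partial}
Let $W$ be a bordism with a field. Suppose that $W$ is the union of subbordisms
$W_1,W_2$ whose intersection is a closed interior hypersurface $N$, outgoing for
$W_1$ and incoming for $W_2$.
\begin{enumerate}
\item[(a)] If $\din W_2=N$ and $\dout W_1=N\sqcup L$, where $L$ has label $\alpha$,
then \[\TT(W)=(\TT(W_2)\otimes1_\alpha)\circ\TT(W_1).\]
\item[(b)] If $\dout W_1=N$ and $\din W_2=N\sqcup L$, where $L$ has label $\beta$,
then \[\TT(W)=\TT(W_2)\circ(\TT(W_1)\otimes1_\beta).\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), choose disjoint collars $C_N$ and $C_L$ in $W_1$. Let $W_0$ be the closure
of their complement in $W_1$, with the inner ends of the collars as outgoing
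boundary. Then $W_1$ is glued from $W_0$ and $C_N\sqcup C_L$, whereas $W$ is glued
from $W_0$ and $(C_N\cup W_2)\sqcup C_L$. By the axioms and the interchange law,
\begin{align*}
\TT(W)&=\big((\TT(W_2)\circ\TT(C_N))\otimes\TT(C_L)\big)\circ\TT(W_0)\\
&=(\TT(W_2)\otimes1_\alpha)\circ(\TT(C_N)\otimes\TT(C_L))\circ\TT(W_0)\\
&=(\TT(W_2)\otimes1_\alpha)\circ\TT(W_1).
\end{align*}
Part (b) follows in the same way, with the collars taken in $W_2$.
\end{proof}

Let $\Va$ be the set of pairs $(\alpha,v)$ for which there is a bordism $V$ with a
field such that $\din V=\varnothing$, the label of $\dout V$ is $\alpha$, and
$\TT(V)=v$. Thus $v:I\to X_\alpha$. Dually, let $\Ua$ be the set of pairs
$(\beta,u)$, with $u:X_\beta\to I$, that arise from bordisms with empty outgoing
boundary. Adding labels and tensoring morphisms corresponds to disjoint union, and
makes $\Va$ and $\Ua$ into monoids. They are commutative by Lemma
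\ref{lem.commute}.

\begin{defn}
Let $A$ be the quotient of $\Va\times\Ua$ by the equivalence relation generated by
\begin{equation}\label{equ.slide}
\big(\alpha+\delta,\,(h\otimes1_\alpha)\circ v;\ \beta+\delta,\,u\big)\ \sim\
\big(\alpha+\gamma,\,v;\ \beta+\gamma,\,u\circ(h\otimes1_\beta)\big).
\end{equation}
Here $h:X_\gamma\to X_\delta$ is a morphism of $\catc$, and the relation is imposed
whenever both sides belong to $\Va\times\Ua$. We write $[\alpha,v;\beta,u]$ for an
equivalence class.
\end{defn}

Multiply both sides of (\ref{equ.slide}) on the right by
$(\alpha_0,v_0;\beta_0,u_0)$. By the interchange law, the result is again an instance
of (\ref{equ.slide}), with $\alpha+\alpha_0$, $\beta+\beta_0$, $v\otimes v_0$ and
$u\otimes u_0$ in place of $\alpha$, $\beta$, $v$ and $u$. Hence $A$ is a commutative
monoid. The \emph{degree} $\alpha-\beta$ of $[\alpha,v;\beta,u]$ is a well-defined
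element of the free abelian group on $\Ob\catc$. Let $A_+\subset A$ consist of the
classes whose degree lies in $\Gamma$.

\begin{lemma}\label{lem.tau}
The formula $\tau[\beta+\eta,v;\beta,u]=(u\otimes1_\eta)\circ v$ defines a map
$\tau:A_+\to\Mor\catc$.
\end{lemma}
\begin{proof}
Suppose that the two sides of (\ref{equ.slide}) have degree $\eta\in\Gamma$. Then
$\alpha=\beta+\eta$, so $X_\alpha=X_\beta\otimes X_\eta$. On either side the formula
gives $(u\otimes1_\eta)\circ(h\otimes1_\beta\otimes1_\eta)\circ v$.
\end{proof}

A \emph{splitting} of a bordism $W$ is a decomposition $W=U\cup V$ into compact
codimension $0$ submanifolds that meet in a closed interior hypersurface $N$, with
$\partial U=\din W\sqcup N$ and $\partial V=N\sqcup\dout W$. We regard all of
$\partial U$ as incoming and all of $\partial V$ as outgoing. Then both are
subbordisms of $W$. Splittings exist, since $U$ may be taken to be a collar of
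$\din W$. Given a field $F$ on $W$, put
\begin{equation}\label{equ.deftbar}
\oT_W(F)=[\,\text{label of }\partial V,\ \TT(V);\ \text{label of }\partial U,\
\TT(U)\,]\in A.
\end{equation}

\begin{thm}\label{thm.commutative}
(Commutativity.) The class (\ref{equ.deftbar}) is independent of the splitting, and
$\oT$ is an $A$-valued action on $\Fa$. If $\din W=\varnothing$ and $\dout W$ has
label $\alpha$, then
\begin{equation}\label{equ.recover}
\oT_W(F)=[\alpha,\TT_W(F);0,1_I],\qquad \tau(\oT_W(F))=\TT_W(F).
\end{equation}
\end{thm}
\begin{proof}
Consider two splittings $(U_1,V_1)$ and $(U_2,V_2)$, with hypersurfaces $N_1$ and
$N_2$. By comparing both with a thin collar of $\din W$, we may assume that
$U_1\subset U_2-N_2$. Let $H$ be the closure of $U_2-U_1$, regarded as a bordism from
$N_2$ to $N_1$. Let $\alpha,\beta,\gamma,\delta$ be the labels of
$\dout W,\din W,N_2,N_1$. The label of $N_i$ is the same whether it is computed in
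$U_i$, in $V_i$ or in $H$. We have $V_1=V_2\cup H$ and $U_2=H\cup U_1$, so Lemma
\ref{lem.partial} gives
\[ \TT(V_1)=(\TT(H)\otimes1_\alpha)\circ\TT(V_2),\qquad
   \TT(U_2)=\TT(U_1)\circ(\TT(H)\otimes1_\beta). \]
The two splittings therefore yield the two sides of (\ref{equ.slide}), with
$h=\TT(H)$, $v=\TT(V_2)$ and $u=\TT(U_1)$. This proves independence.

Splittings can be transported by homeomorphisms and combined on disjoint unions.
Thus $\oT$ satisfies (THOMEO) and (TDISJ), and it has value $1$ on the empty
bordism.

For (TGLUE), let $W=W'\cup_NW''$. Choose splittings $(U',V')$ of $W'$ and
$(U'',V'')$ of $W''$, with hypersurfaces $N'$ and $N''$. Then $U'$ and
$V=V'\cup W''$ form a splitting of $W$. Let $\alpha,\beta,\gamma$ be the labels of
\[ \partial V=N'\sqcup\dout W,\qquad \partial U'=\din W\sqcup N',\qquad
   \partial U''=N\sqcup N''. \]
The bordism $V$ arises from $V'\sqcup V''$ by attaching $U''$ along $N\sqcup N''$.
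Put $v=\TT(V')\otimes\TT(V'')$ and $h=\TT(U''):X_\gamma\to I$. By Lemma
\ref{lem.partial}(a), $\TT(V)=(h\otimes1_\alpha)\circ v$. Since $h$ has codomain $I$,
the interchange law gives $\TT(U')\circ(h\otimes1_\beta)=h\otimes\TT(U')$. Using
(\ref{equ.slide}) with $\delta=0$, we find
\begin{align*}
\oT(W)&=[\alpha,(h\otimes1_\alpha)\circ v;\ \beta,\TT(U')]\\
&=[\alpha+\gamma,\TT(V')\otimes\TT(V'');\ \beta+\gamma,\TT(U'')\otimes\TT(U')]
=\oT(W')\,\oT(W'').
\end{align*}

Finally, if $\din W=\varnothing$, then $U=\varnothing$ and $V=W$ is a splitting. This
gives (\ref{equ.recover}).
\end{proof}

The values of $\TT$ on closed manifolds form a submonoid $E$ of
$\operatorname{End}_\catc(I)$. By Lemma \ref{lem.tau}, the homomorphism
$E\to A$, $v\mapsto[0,v;0,1_I]$, is injective. We identify $E$ with its image. Then
$\oT_W=\TT_W$ for every closed $W$.

\begin{remark}
The proof uses (THOMEO) for homeomorphisms that permute boundary components, as the
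axiom permits. The tautological assignment $\TT_W=[W]$ of
\cite[Example 5.9]{banagl} satisfies the two multiplicativity axioms but not
(THOMEO): the identity and the transposition of $M\sqcup M$ are represented by
homeomorphic bordisms. Theorem \ref{thm.commutative} makes no assertion about
variants with a weaker invariance axiom, such as the fold theory of
\cite{banaglfold}.
\end{remark}

\section{Quantization}
\label{sec.quantization}

We first treat an action with values in an arbitrary commutative monoid $A$. Put
$K=\fun_{S_0}(A)$. The products in (\ref{equ.glue}) and (\ref{equ.disj}) are then
both the product of $K$. These formulas say that the matrices $Z_W$ over $K$ take
gluing to the matrix product and disjoint union to the Kronecker product. Write
$e_M=Z_{M\times[0,1]}$.

\begin{prop}\label{prop.functor}
For an action with values in a commutative monoid, the assignments
$\Za(M)=(\Fa(M),e_M)$ and $\Za(W)=Z_W$ define a symmetric monoidal functor
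$\Za:\Bord\to\Proj(K)$.
\end{prop}
\begin{proof}
Cylinders are the identity morphisms of $\Bord$. Hence (\ref{equ.glue}) shows that
$e_M$ is idempotent, that $Z_W=e_MZ_We_N$ for $W:M\to N$, and that $\Za$ is a
functor. By (\ref{equ.disj}), the bijection
$\Fa(M\sqcup N)\cong\Fa(M)\times\Fa(N)$ identifies $e_{M\sqcup N}$ with
$e_M\otimes e_N$. It induces an isomorphism
$\Za(M)\otimes\Za(N)\cong\Za(M\sqcup N)$ that is natural in bordisms. Also
$\Za(\varnothing)=(\{\mathrm{pt}\},1)$ is the unit object.

The associativity, unit and symmetry constraints of $\Bord$ are mapping cylinders of
the canonical homeomorphisms between disjoint unions. The mapping cylinder of a
homeomorphism $\phi:M\to N$ has the matrix $(f,g)\mapsto e_M(f,\phi^*g)$. Since
$\phi^*$ commutes with restriction, the canonical homeomorphisms induce the
canonical bijections between products of sets of fields. The constraints of $\Bord$
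are therefore carried to those of $\Proj(K)$.
\end{proof}

Now let $\TT$ take values in any small strict monoidal category $\catc$, and let
$Z_W$ denote its state sums over a complete semiring $S$. Let $A$ and $\oT$ be as in
Section \ref{sec.monoid}, let $K=\fun_{S_0}(A)$, and let $\oZ_W$ denote the state sums
of $\oT$.

\begin{thm}\label{thm.main}
(Functoriality and Equivalence.) The assignments
\[ \Za(M)=(\Fa(M),\oZ_{M\times[0,1]}),\qquad\Za(W)=\oZ_W \]
define a symmetric monoidal functor $\Za:\Bord\to\Proj(K)$. If $W$ is closed, then
$\Za(W)$ and $Z_W$ are both supported on $E$ and agree there. For any morphisms
$W,W':M\to N$,
\[ \Za(W)=\Za(W')\quad\Longleftrightarrow\quad Z_W=Z_{W'}. \]
\end{thm}
\begin{proof}
The first statement follows from Theorem \ref{thm.commutative} and Proposition
\ref{prop.functor}. The second holds because $\oT_W=\TT_W$ for closed $W$.

For the third, assume first that $M=\varnothing$. By (\ref{equ.recover}), for all
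$g\in\Fa(N)$ and $t\in\Mor\catc$,
\[ Z_W(g)(t)=\sum_{a\in A_+,\ \tau(a)=t}\oZ_W(g)(a). \]
So $\oZ_W=\oZ_{W'}$ implies $Z_W=Z_{W'}$.

Conversely, suppose that $Z_W=Z_{W'}$, and put $e=\oZ_{N\times[0,1]}$. Let
$g\in\Fa(N)$ be such that the row $e(g,-)$ is nonzero. Then there is a field $G$ on
$N\times[0,1]$ with incoming value $g$. Let $\alpha$ be its incoming label. Any field
$F$ on $W$ or on $W'$ with boundary value $g$ can be glued to $G$, so its outgoing
label is also $\alpha$. By (\ref{equ.recover}), $\oT(F)$ is the image of $\TT(F)$ under
the map $v\mapsto[\alpha,v;0,1_I]$. This map is injective and is the same for $W$ and
$W'$. Hence $\oZ_W(g)=\oZ_{W'}(g)$. As the remaining rows of $e$ vanish,
\[ \oZ_W=\oZ_W\,e=\oZ_{W'}\,e=\oZ_{W'}. \]

Now let $M$ be arbitrary. Let $\subset:\varnothing\to M\sqcup M$ and
$\supset:M\sqcup M\to\varnothing$ be the two bent cylinders, and put
\[ W^\flat=(1_M\sqcup W)\circ{\subset}\ :\ \varnothing\to M\sqcup N. \]
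In $\Bord$ we have $W=({\supset}\sqcup1_N)\circ(1_M\sqcup W^\flat)$. By
(\ref{equ.glue}) and (\ref{equ.disj}), the equation $Z_W=Z_{W'}$ is therefore
equivalent to $Z_{W^\flat}=Z_{W'^\flat}$. The same is true for $\oZ$, which reduces
the claim to the case already treated.
\end{proof}

Since $\oT$ is an action in the sense of \cite{banagl}, the other structures
constructed there, such as the Frobenius counit and the coboundary aggregate, remain
available for it.

\section{The Cylinder, Traces, and Definiteness}
\label{sec.cylinder}

In this section $\Za$ is the functor of an action $\TT$ with values in a commutative
monoid. This includes the functor of Theorem \ref{thm.main}.

\begin{prop}
Let $W:M\to M$ be a bordism, and let $\widehat W$ be the closed manifold obtained by
identifying its ends. Then
\[ \Za(\widehat W)=\sum_{f\in\Fa(M)}Z_W(f,f). \]
In particular, $\Za(M\times S^1)=\sum_fe_M(f,f)=\dim\Za(M)$.
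\end{prop}
\begin{proof}
The categorical trace of $W$ in $\Bord$ is $\widehat W$, and symmetric monoidal
functors preserve traces. The trace in $\Proj(K)$ was computed in Section
\ref{sec.semirings}.
\end{proof}

Let $L$ be a commutative complete semiring and $Y:\Bord\to\Proj(L)$ a symmetric
monoidal functor. The bent cylinder $\supset$ gives a pairing $\langle-,-\rangle$ on
$Y(M)$. It is symmetric because the ends of $\supset$ can be interchanged, and it is
perfect because $\supset$ is the evaluation of a self-duality of $M$. We call $Y$
\emph{definite} if $\langle z,z\rangle\neq0$ for all $M$ and all $z\neq0$ in $Y(M)$.

Suppose that $\lambda:K\to L$ is a homomorphism and that $L$ has no zero divisors.
Call a field $F$ \emph{admissible} if $\lambda(\chi_{\TT(F)})\neq0$. An entry of
$\lambda(Z_W)$ is nonzero exactly when some admissible field has the given boundary
values. By (TDISJ) and (TGLUE), a field on a disjoint union or on a glued bordism is
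admissible exactly when its restrictions to both parts are.

\begin{thm}\label{thm.definite}
(Definiteness.) If $L$ has no zero divisors, then $\lambda_*\Za$ is definite. In
particular, $\Za$ is definite.
\end{thm}
\begin{proof}
Let $e$ and $b$ be the matrices of the straight cylinder and of $\supset$ in
$\lambda_*\Za$. Then
\[ \langle z,z\rangle=\sum_{f,g}z(f)z(g)b(f,g). \]
Let $z=ze$ be nonzero. There are $f\in\Fa(M)$ with $z(f)\neq0$ and an admissible field
$G$ on $M\times[0,5]$ with incoming value $f$. Let $f_t$ be the restriction of $G$ to
level $t$. Restricting to straight subcylinders shows that $e(f,f_1)$, $e(f_1,f_2)$
and $e(f_1,f_3)$ are nonzero.

The cylinder is also glued from $M\times([0,2]\sqcup[3,4])$ and
$M\times([2,3]\sqcup[4,5])$. Here both ends of $M\times[3,4]$ are outgoing and both
ends of $M\times[2,3]$ are incoming. Therefore $b(f_2,f_3)\neq0$.

Since $z=ze$, the element $z(f_1)$ is a sum containing the term $z(f)e(f,f_1)$. Since
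$b=(e\otimes e)b$, the element $b(f_1,f_1)$ is a sum containing the term
$e(f_1,f_2)e(f_1,f_3)b(f_2,f_3)$. Both elements are thus nonzero, and
$\langle z,z\rangle$ contains the nonzero term $z(f_1)^2b(f_1,f_1)$. For the last
statement, take $\lambda$ to be the identity of $K$.
\end{proof}

\section{Application: A Complete Invariant}
\label{sec.faithful}

We now take $S=\bool$ and $A=(\real,+)$. Then $K$ is the set $2^\real$ of subsets of
$\real$, with union as sum and Minkowski addition as product. The state sum
$Z_W(f,g)$ is the set of values taken by the action on $\Fa(W,f,g)$.

The axioms of Section \ref{sec.fields} carry over verbatim to piecewise linear (PL)
manifolds. For smooth manifolds we use the adaptation proposed in
\cite[Remark 5.4]{banagl}: bordisms carry collars, and fields are glued when all
their derivatives match.

\begin{thm}\label{thm.faithful}
(Faithfulness.) Let $n\geq0$. In each of the topological, PL and smooth categories
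there is a system of fields with a real-valued action whose functor
\[ \Za:\Bord\longrightarrow\Proj(2^\real) \]
is faithful. More precisely, for each morphism $W:M\to N$ there are boundary values
$f,g$ and a real number $r$ such that, for every $W':M\to N$, one has
$r\in Z_{W'}(f,g)$ if and only if $W'=W$ in $\Bord$.
\end{thm}
\begin{proof}
Put $d=2n+3$. In each of the three categories, every compact $(n+1)$-manifold embeds
in $\real^d$.

In the topological case, let $\Fa(W)$ and $\Fa(M)$ consist of the continuous maps to
$\real^d$ with finite fibers. In the PL case, take the PL maps with finite fibers.
The field axioms hold with the usual restrictions. In the smooth case, let $\Fa(W)$
consist of the immersions $W\to\real^d$, which have finite fibers by compactness, and
let $\Fa(M)$ consist of all sequences of smooth maps $M\to\real^d$. The boundary value
of $F$ is $(\partial_t^kF|_{t=0})_{k\geq0}$, where the collar coordinate $t$ increases
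into $W$ at the incoming boundary and out of $W$ at the outgoing boundary. Immersions
with equal boundary values glue to a unique immersion.

For a field $F$ on $W$, define $\mu(F):\real^d\to\intg$ by
\[ \mu(F)(y)=2\,\#\big(F^{-1}(y)-\partial W\big)
   +\#\big(F^{-1}(y)\cap\partial W\big). \]
This is the Banach indicatrix of $F$, weighted at the boundary. It is invariant under
homeomorphisms and additive on disjoint unions. It is also additive under gluing,
because a point of the common boundary counts once on each side and twice in the
glued manifold.

Let $G\subset\intg^{\real^d}$ be the subgroup generated by all functions $\mu(F)$.
There are continuum many compact subsets of $\real^d$, and each admits at most
continuum many continuous maps to $\real^d$. So $G$ has at most the cardinality of
$\real$. As $G$ is torsion free, it embeds in the rational vector space
$G\otimes\mathbb{Q}$, which in turn embeds in $\real$. Fix an injective homomorphism
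$\iota:G\to\real$ and set $\TT_W(F)=\iota(\mu(F))$. This is a real-valued action.

In the topological case, Proposition \ref{prop.functor} provides the functor. Its
proof uses only the action of isomorphisms on boundary values, the invariance of
$Z_W$, and formulas (\ref{equ.glue}) and (\ref{equ.disj}). In the other two cases,
those formulas follow from the gluing of fields and the additivity of $\mu$. For
invariance in the smooth case, recall that the germs of any two collars differ by a
diffeomorphism fixing the boundary. So we obtain the functor in all three cases.

Given $W:M\to N$, choose an embedding $F:W\to\real^d$. Let $f,g$ be its boundary
values and let $r=\TT_W(F)$. Then $r\in Z_W(f,g)$. Conversely, suppose that
$r\in Z_{W'}(f,g)$. There is a field $F'$ on $W'$ that agrees with $F$ on
$M\sqcup N$ and satisfies $\mu(F')=\mu(F)$. We count the preimages of a point $y$
under $F'$.
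\begin{itemize}
\item If $y\notin F(W)$, then $\mu(F')(y)=0$, so there is none.
\item If $y\in F(\partial W)$, then $\mu(F')(y)=1$, so there is exactly one.
\item If $y\in F(W-\partial W)$, then $\mu(F')(y)=2$. No preimage lies on the
boundary, since $F'(\partial W')=F(\partial W)$. Again there is exactly one.
\end{itemize}
Thus $F'$ is injective with image $F(W)$. By compactness it is an embedding in the
category at hand. Then $F^{-1}\circ F':W'\to W$ is a homeomorphism, PL homeomorphism
or diffeomorphism, respectively, and it respects the identifications of the boundary.
\end{proof}

\begin{cor}
In each dimension, the subset $Z_W\subset\real$ is a complete invariant of closed
manifolds $W$ up to homeomorphism, PL homeomorphism or diffeomorphism, respectively.
In particular, the smooth theory separates any two nondiffeomorphic homotopy spheres
and any two nondiffeomorphic closed $4$-manifolds.
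\end{cor}

This does not conflict with \cite{grw}. The argument there requires the automorphism
groups of the state spaces to be locally residually finite, which is not imposed by
dualizability over a complete semiring.

\section{Examples of Theories That Are Not Quantizations}
\label{sec.examples}

By Theorem \ref{thm.faithful}, every invariant of bordisms is a function of a positive
state sum. We now show that functors need not arise in this way. Call a symmetric
monoidal functor $Y:\Bord\to\Proj(\bool)$ \emph{realizable} if it is monoidally
isomorphic to $\lambda_*\Za$ for some system of fields, some action with values in a
commutative monoid, some complete semiring $S$, and some homomorphism
$\lambda:K\to\bool$. By Theorem \ref{thm.main}, this covers the functors attached to
all category-valued actions.

\begin{thm}\label{thm.converse}
For every $n\geq0$ there is a nonrealizable theory whose state modules are free of
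finite rank. For $n=1$ there is such a theory that is moreover definite.
\end{thm}

\subsection{The Orientation TFT}

Let $Y(M)$ be the free $\bool$-semimodule on the set of orientations of $M$. Put
$Y_W(o,o')=1$ if $W$ has an orientation inducing $-o$ on its incoming and $o'$ on its
outgoing boundary, and $Y_W(o,o')=0$ otherwise. Matching orientations glue, and
orientations restrict, so $Y$ is a symmetric monoidal functor. On basis vectors,
$\langle o,o'\rangle=1$ exactly when $o'=-o$. Hence each orientation of $S^n$ is a
nonzero null vector. By Theorem \ref{thm.definite}, $Y$ is not realizable. This proves
the first part of Theorem \ref{thm.converse}.

\subsection{The Ramsey TFT}

Let $n=1$ and $m=121$. Let $H=\{*,y_1,\dots,y_m\}$. Color the elements $y_i$ with three
colors, using each color at least once. A triple of elements of $H$ is \emph{allowed}
in the following two cases: one entry is $*$ and the other two are equal; or no entry
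is $*$ and the three entries do not all have the same color. Define a commutative
product on $\bool^H$ by
\[ xy=\sum_{(x,y,z)\text{ allowed}}z\qquad(x,y\in H). \]
Its unit is $*$.

The coefficient of $w$ in $(xy)z$ is $1$ exactly when $(x,y,t)$ and $(t,z,w)$ are
allowed for some $t$. If one of $x,y,z,w$ is $*$, this says that the other three form
an allowed triple. If none is $*$, it always holds, since $t$ can be given a color
different from those of $x$ and $z$. The condition is thus symmetric in all four
variables, and the product is associative.

Let $\epsilon:\bool^H\to\bool$ be the coefficient of $*$. Then $\epsilon(ux)$ is the
coefficient of $x$ in $u$. In particular $\epsilon(xy)=\delta_{xy}$, and
$\epsilon(xyz)=1$ exactly for allowed triples. Every product of basis elements is
nonzero, and for each $y\in H$ there is an $x\in H$ with $(x,x,y)$ allowed.

Let $Y$ assign the set $H^k$, with the identity matrix, to a union of $k$ circles.
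To a connected surface whose boundary circles carry $x_1,\dots,x_k\in H$, assign
$\epsilon(x_1\cdots x_k)$ if the surface is a sphere with $k$ holes, and $1$
otherwise. For a disconnected surface, take the product over the components.

\begin{lemma}
$Y$ is a definite symmetric monoidal functor $\Bord\to\Proj(\bool)$.
\end{lemma}
\begin{proof}
The values are invariant under homeomorphisms and multiplicative on disjoint unions.
The straight and the bent cylinder both have matrix $\delta_{xy}$, so identities are
preserved and the pairing is definite. It remains to check that gluing two boundary
circles corresponds to summing over their common value $x\in H$.

Suppose that the circles lie on different components. If both are spheres with holes,
the required identity is $\sum_x\epsilon(ux)\epsilon(xv)=\epsilon(uv)$, which holds by
the description of $\epsilon$ above. Otherwise the glued component is not a sphere
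with holes. The sum is then $1$, because products of basis elements are nonzero.

Suppose that the circles lie on one component. The glued component is not a sphere
with holes, so we must show that the sum is $1$. This is clear unless the original
component is a sphere with holes. In that case let $u$ be the product of the values
on its other circles. Choose $y$ occurring in $u$ and $x$ with $(x,x,y)$ allowed.
Then $\epsilon(uxx)=1$.
\end{proof}

The next proposition completes the proof of Theorem \ref{thm.converse}. The point is
that a single field gives values to all curves on a surface at once, including curves
that cross.

\begin{prop}
The Ramsey TFT is not realizable.
\end{prop}
\begin{proof}
Suppose that $\lambda_*\Za\cong Y$. In this proof $Z_W$ denotes the Boolean matrix of
$W$ in $\lambda_*\Za$, and $e$ that of the cylinder on $S^1$. On the circle, the
isomorphism and its inverse are an $\Fa(S^1)\times H$ matrix $p$ and an
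$H\times\Fa(S^1)$ matrix $q$ with
\[ ep=p,\qquad pq=e,\qquad qp=1. \]
For a surface $W$ with $k$ boundary circles, all outgoing, we have
$Y_W=Z_W\,p^{\otimes k}$.

\emph{Step 1: a surface with a field.}
All discs and circles below lie in the plane and are specified by a diameter on the
real axis. Circles are parametrized counterclockwise. Let $\Sigma$ be the disc with
diameter $[0,m]$, with the open discs with diameters $[i-\frac23,i-\frac13]$,
$1\leq i\leq m$, removed. Declare its boundary outgoing. For $0\leq i<j\leq m$, let
$c_{ij}\subset\Sigma$ be the circle with diameter
\[ \Big[\,i+\frac1{4(j-i)},\ j-\frac1{4(j-i)}\,\Big]. \]
For $i<j<k$, the circles $c_{ij},c_{jk},c_{ik}$ are disjoint and bound a pair of pants
$P_{ijk}$ in the interior of $\Sigma$.

Choose $y_0$ occurring in the product $y_1\cdots y_m$. Then $Y_\Sigma$ has entry $1$
when the outer circle carries $y_0$ and the $i$-th hole carries $y_i$. Hence there is
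an admissible field $F$ on $\Sigma$ whose value $f_i$ on the $i$-th hole satisfies
$p(f_i,y_i)=1$ for every $i$. Let $f_{ij}\in\Fa(S^1)$ be the value of $F$ on $c_{ij}$.

\emph{Step 2: each $c_{ij}$ receives one element of $H$.}
Let $P$ be one of the pairs of pants with $c_{ij}$ in its boundary, and declare
$\partial P$ outgoing. Then $\Sigma$ is glued from $P$ and a bordism
$R:\partial P\to\partial\Sigma$, and $F$ is admissible on both. The equation
$Z_P=Z_P\,e^{\otimes3}$ shows that the column $e(-,f_{ij})$ is nonzero. The equation
$Z_R=e^{\otimes3}Z_R$ shows that the row $e(f_{ij},-)$ is nonzero. As $e=pq$, there are
$x,x'\in H$ with $q(x,f_{ij})=1$ and $p(f_{ij},x')=1$. Since $qp=1$, any such $x$ and
$x'$ are equal. So the row $p(f_{ij},-)$ has exactly one nonzero entry. Call its
position $x_{ij}\in H$.

For $P=P_{ijk}$ we have $Z_P(f_{ij},f_{jk},f_{ik})=1$, whence
$Y_P(x_{ij},x_{jk},x_{ik})=1$. That is,
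\begin{equation}\label{equ.network}
(x_{ij},x_{jk},x_{ik})\ \text{ is allowed for all } i<j<k.
\end{equation}
Moreover, $\Sigma$ arises from the subsurface bounded by $c_{0m}$ and the circles
$c_{i-1,i}$ by attaching cylinders. Thus $e(f_{i-1,i},f_i)=1$. From $ep=p$ we get
$p(f_{i-1,i},y_i)=1$, and so
\begin{equation}\label{equ.sides}
x_{i-1,i}=y_i\qquad(1\leq i\leq m).
\end{equation}

\emph{Step 3: the contradiction.}
Put $x_{ji}=x_{ij}$ and $x_{ii}=*$. Then (\ref{equ.network}) holds for all $i,j,k$. In
particular, $x_{ij}=*$ implies $x_{ik}=x_{jk}$ for every $k$. So the condition
$x_{ij}=*$ defines an equivalence relation on $\{0,\dots,m\}$, and $x_{ij}$ depends
only on the classes of $i$ and $j$. Give the edge between two distinct classes the
color of $x_{ij}$. By (\ref{equ.network}), no triangle is monochromatic.

Every coloring of the edges of the complete graph on $17$ vertices with three colors
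contains a monochromatic triangle \cite{greenwood}. Hence there are at most $16$
classes, and the $x_{ij}$ take at most $\binom{16}{2}=120$ values other than $*$. By
(\ref{equ.sides}), they take $121$ such values.
\end{proof}

\end{document}
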